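\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\Op}{\mathscr O}
\newcommand{\Dm}{\mathbf{\Delta}_{\mathrm{mon}}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\el}{el}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Free monoids and colimits of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit construction of the free monoid on a pointed object of a
monoidal category or $\infty$-category. It uses pushouts and colimits of
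countable chains, and only the latter need be preserved by the tensor product.
No weaker condition on the shapes of countable colimits preserved is
sufficient. We also determine which shapes make free monoids algebraically
free, and confirm a conjecture of Lack.
\end{abstract}

\section{Background}

Let $(\C,\ot,I)$ be a monoidal category. When $\ot$ distributes over countable
coproducts, the free monoid on $X$ is $\sum_n X^{\ot n}$
\cite[Section~VII.3]{CWM}. Monads, operads, properads and internal categories
are monoids for tensor products which need not distribute in this way, and
several constructions have been devised to deal with them.

Dubuc \cite{Dubuc} takes the colimit of the tensor powers of a pointed object,
and in the simplest case assumes that $\ot$ preserves this colimit. Kelly
\cite[Section~23]{Kelly} asks little of the functors $C\ot-$, but requires the
functors $-\ot C$ to preserve at least connected colimits. Vallette
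\cite{Vallette} works in an abelian category, with a tensor product preserving
reflexive coequalizers and colimits of countable chains in each variable. Lack
\cite{Lack} obtains free monoids from the same preservation properties in any
category with finite limits and countable colimits. He conjectures that they
need not be algebraically free.

The theorems of Fiore and Hur \cite{FH} on equational systems yield free
monoids in ordinary categories with no assumption that coequalizers are
preserved. Their method is to form a free algebra for the operations and then
to impose the equations by a second infinite iteration. For monoidal
$\infty$-categories, Dubuc's formula is established under Dubuc's hypothesis by
Blans and Linskens \cite{BL}, following Lurie \cite{HA} and Nardin and Shah
\cite{NS}; see also \cite{Geiss}. Brantner, Campos and Nuiten
\cite[Appendix~B]{BCN} give a formula which requires colimits of chains to be
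preserved in both variables, and finite coproducts in the first.

Here we assume only that $\C$ has pushouts and colimits of countable chains,
and that $\ot$ preserves the latter in each variable. The free monoid is then
the colimit of a single chain, each term of which is an explicit finite colimit
of tensor products of earlier terms (Theorem~\ref{thm:main}). This holds for
categories and for $\infty$-categories. For ordinary categories, existence
alone can be deduced from \cite{FH}, and our contribution is the construction.
For $\infty$-categories we know of no earlier result in this generality,
although in the presentable case existence follows from the adjoint functor
theorem.

We then show that the hypothesis is the best possible. Suppose that two classes
of countable shapes of colimit are given, one to be preserved in each variable.
They guarantee free monoids on pointed objects if and only if each of them
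forces the preservation of colimits of chains (Theorem~\ref{thm:optimal}).
Examples follow in Section~\ref{sect:examples}. In Section~\ref{sect:algfree}
we prove Lack's conjecture, and show that a class of shapes preserved in both
variables guarantees algebraically free monoids if and only if it forces
Dubuc's hypothesis (Theorem~\ref{thm:algfree}).

\subsection*{Notation}

As in \cite{Lack}, we abbreviate $X\ot Y$ to $XY$, suppress associativity and
unit isomorphisms, and write $g.f$ for a composite. A \emph{chain} is a diagram
of shape $\omega$. A \emph{pointed object} is an object $Y$ with a map
$y:I\to Y$. The category of finite ordinals, including $0$, and injective
order-preserving maps is $\Dm$. The word ``category'' on its own means ordinary
category. Our references for $\infty$-categories are \cite{HTT,HA}.

\section{The approaches of Dubuc and Lack}

A pointed object $(Y,y)$ determines a strong monoidal functor $\Dm\to\C$ which
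sends $n$ to $Y^n$ and inserts copies of $y$ along injections. Dubuc's monoid
is the colimit of this functor. It is filtered by word length, like the reduced
product of James \cite{James}: the $n$th stage is the quotient of $Y^n$ in
which $y$ may be moved past any letter. To multiply the $m$th stage by the
$n$th, one identifies their tensor product with a quotient of $Y^{m+n}$. This
is where coequalizers must be preserved.

Lack replaces each pair of maps defining these quotients by a reflexive pair,
and then takes cointersections of the resulting coequalizers. He uses finite
limits only to prove that the cointersections are preserved
\cite[Lemma~2]{Lack}. The following lemma, proved in
Section~\ref{sect:cointersection}, shows that his formula remains valid without
them.

\begin{lemma}\label{lemma:cointersection}
Let $F$ be a functor which preserves reflexive coequalizers and whose domain
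has finite colimits. Then $F$ preserves the pushout of any two regular
epimorphisms with a common domain.
\end{lemma}

If no coequalizers are preserved, the product of two stages need not be a
quotient of a power of $Y$. We shall therefore make no attempt to compute this
product, and instead use it as one of the pieces from which a later stage is
glued. The passage through a monoid with indexed stages also occurs in the work
of Bourn and Penon \cite{BP}.

\section{The construction}

For a list $a=(a_1,\dots,a_k)$ of positive integers, possibly empty, put
$|a|=\sum a_i$. Let $\N$ be the multicategory whose objects are the positive
integers, with one operation $a\to b$ if $|a|\le b$ and none otherwise. Let
$\N_n$ be its full part on $1,\dots,n$. We call an $\N$-algebra in $\C$ a
\emph{filtered monoid}, and an $\N_n$-algebra an \emph{$n$-truncated} filtered
monoid.

In an ordinary category, a filtered monoid $A$ consists of objects
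$A_1,A_2,\dots$ and maps
$$m^a_b:A_a=A_{a_1}\cdots A_{a_k}\longrightarrow A_b\qquad(|a|\le b)$$
such that $m^{(b)}_b=1$ and
\begin{equation}\label{eq:axiom}
m^c_d.\bigl(m^{a^1}_{c_1}\ot\cdots\ot m^{a^l}_{c_l}\bigr)=m^{a}_d ,
\end{equation}
where $a$ is the concatenation of the lists $a^1,\dots,a^l$. A morphism is a
family of maps commuting with the $m^a_b$. Every monoid $M$ gives a constant
filtered monoid, again called $M$. A $1$-truncated filtered monoid is just a
pointed object; for $\infty$-categories this is
\cite[Proposition~2.1.3.9]{HA}.

Let $\Lambda$ be the monoidal envelope of $\N$. Its objects are the lists. A
morphism $(a_1,\dots,a_k)\to(c_1,\dots,c_l)$ is an order-preserving map
$\varphi:\{1,\dots,k\}\to\{1,\dots,l\}$ with
$\sum_{\varphi(i)=j}a_i\le c_j$ for every $j$. A filtered monoid $A$ gives a
functor $a\mapsto A_a$ on $\Lambda$. Let $K_n$ be the full subcategory of
$\Lambda$ on the lists $a\neq(n)$ with $|a|\le n$. All entries of these lists
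are less than $n$, so the functor $a\mapsto A_a$ on $K_n$ is already defined
when $A$ is $(n-1)$-truncated.

Given a pointed object $(Y,y)$, we now put
$$Z_1=Y,\qquad
Z_n=\mathop{\colim}_{a\in K_n}Z_{a_1}\cdots Z_{a_k}\quad(n\ge2),\qquad
Z=\mathop{\colim}_n Z_n .$$
The legs of the colimit defining $Z_n$ serve as the maps $m^a_n$, and
Lemma~\ref{lemma:extension} below shows that they allow the recursion to
continue. The chain in the last formula consists of the maps $m^{(n)}_{n+1}$.
In an ordinary category, for instance, $Z_2$ is the coequalizer of $yY$ and
$Yy$, and $Z_3$ is universal among objects receiving maps from $YZ_2$ and
$Z_2Y$ which agree on $Y^3$ and on $Z_2$.

\begin{theorem}\label{thm:main}
Let $\C$ be a monoidal category or monoidal $\infty$-category with pushouts and
colimits of chains. Suppose that all the functors $-\ot C$ and $C\ot-$ preserve
colimits of chains. Then for every pointed object $(Y,y)$ the colimits above
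exist, and $Y=Z_1\to Z$ exhibits $Z$ as the free monoid on $(Y,y)$. If the
coproduct $I+X$ exists, the case $Y=I+X$ gives the free monoid on the object
$X$.
\end{theorem}

\section{The proof}

Let $\C$ be as in the theorem. We first check that colimits of shape $K_n$
exist. If $a\to c$ is a morphism of $\Lambda$ then $|a|\le|c|$. When equality
holds the morphism is surjective, so it is either an identity or shortens the
list. Hence the nerve of $K_n$ has finitely many nondegenerate simplices. The
empty list is initial in $K_n$ and receives no map from any other list. A
colimit of shape $K_n$ whose first vertex is $I$ is therefore a finite colimit
in $I/\C$. Now $I/\C$ has an initial object and pushouts, so it has all finite
colimits \cite[Corollary~4.4.2.4]{HTT}.

The rest depends on two lemmas. In both, $\Map$ denotes the set or space of
morphisms.

\begin{lemma}\label{lemma:extension}
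Let $n\ge2$. Every $(n-1)$-truncated filtered monoid $A$ extends to an
$n$-truncated one $A'$ with $A'_n=\colim_{a\in K_n}A_a$, such that restriction
$\Map(A',B)\to\Map(A,B|_{\N_{n-1}})$ is invertible for every $n$-truncated $B$.
\end{lemma}

\begin{lemma}\label{lemma:colimit}
For every filtered monoid $A$, the object $\colim_nA_n$ is a monoid, and the
colimit cocone induces $\Map(\colim_nA_n,M)\simeq\Map(A,M)$ for every monoid
$M$.
\end{lemma}

The $\infty$-operad associated to $\N$ is the increasing union of those
associated to the $\N_n$, so $\Alg_\N(\C)$ is the limit of the
$\Alg_{\N_n}(\C)$. Repeated use of Lemma~\ref{lemma:extension} thus gives a
filtered monoid $Z_\bullet$, and for any monoid $M$ we have
$$\Map(Z,M)\simeq\Map(Z_\bullet,M)\simeq
\lim_n\Map(Z_\bullet|_{\N_n},M|_{\N_n})\simeq\Map_{I/\C}(Y,M).$$
This proves the theorem; its last sentence holds because $I+X$ is the free
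pointed object on $X$. We prove the two lemmas first for categories, where the
argument is elementary, and then for $\infty$-categories.

\subsection{Ordinary categories}

For Lemma~\ref{lemma:extension}, consider what is needed to extend $A$ by an
object $W$ in degree $n$. Since all entries are positive, the identity is the
only operation of $\N_n$ having $n$ among its inputs. The new data are
therefore maps $m^a_n:A_a\to W$ for $a\in K_n$. The new instances of
(\ref{eq:axiom}) are those with $d=n$. They are trivial when $c=(n)$. Otherwise
$c\in K_n$, and the lists $a^1,\dots,a^l$ amount to a morphism $a\to c$ of
$K_n$. So the equations say exactly that the $m^a_n$ form a cocone. In the same
way, to extend a morphism $A\to B|_{\N_{n-1}}$ is to give a map $W\to B_n$
compatible with the cocones. When the cocone on $A$ is a colimit there is
exactly one such map.

For Lemma~\ref{lemma:colimit}, let $T=\colim_nA_n$, with legs $t_n$. By
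(\ref{eq:axiom}), the map $t_b.m^a_b:A_a\to T$ does not depend on $b$. Call it
$t_a$; these maps form a cocone on $\Lambda$. By hypothesis $T^k$ is the
colimit of the $A_{a_1}\cdots A_{a_k}$ over $\omega^k$, so for each $k\ge0$
there is a unique $\mu_k:T^k\to T$ with
$$\mu_k.(t_{a_1}\ot\cdots\ot t_{a_k})=t_a .$$
Clearly $\mu_1=1$. The maps $\mu_l.(\mu_{k_1}\ot\cdots\ot\mu_{k_l})$ and
$\mu_{k_1+\cdots+k_l}$ both restrict to $t_a$ on each $A_a$, by
(\ref{eq:axiom}), and so they agree. Thus $T$ is a monoid. A map $g:T\to M$
commutes with all the $\mu_k$ if and only if it does so on each $A_a$, that is,
if and only if the $g.t_n$ form a morphism of filtered monoids. Every morphism
$A\to M$ is in particular a cocone on the chain, and so arises from a unique
$g$.

\subsection{$\infty$-categories}\label{sect:infty}

We regard multicategories as $\infty$-operads over the associative operad, and
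enlarge the universe so that $\C$ is small. By
\cite[Proposition~4.8.1.10]{HA} there is a fully faithful strong monoidal
functor $\C\to\D$ which preserves colimits of chains, where $\D$ is cocomplete
and its tensor product is cocontinuous in each variable. (A similar embedding
is used in \cite{BL}.) For any multicategory $P$, we identify $\Alg_P(\C)$ with
the full subcategory of $\Alg_P(\D)$ of algebras with values in $\C$. We shall
use the following results.

\begin{itemize}
\item[(A)] For a map $f:P\to Q$ of small multicategories, restriction
$f^*:\Alg_Q(\D)\to\Alg_P(\D)$ has a left adjoint $f_!$. The object $(f_!A)_q$
is the colimit of the $A_{p_1}\cdots A_{p_k}$, indexed by the objects
$(p_1,\dots,p_k)$ of the envelope of $P$ equipped with an operation
$(fp_1,\dots,fp_k)\to q$ \cite[Corollary~3.1.3.5 and Section~3.1.1]{HA}.
\item[(B)] $\Alg_P(\D)$ has sifted colimits. Evaluation at the objects of $P$
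preserves them and is conservative
\cite[Proposition~3.2.3.1 and Lemma~3.2.2.6]{HA}.
\item[(C)] Let $G=G'U$, where $G$ and $G'$ are conservative, have left adjoints
$F$ and $F'$, and preserve geometric realizations, which exist in their
domains. If the canonical map $F'\to UF$ is invertible, then $U$ is an
equivalence \cite[Corollary~4.7.3.16]{HA}.
\end{itemize}

For Lemma~\ref{lemma:extension}, let $i:\N_{n-1}\to\N_n$ be the inclusion, and
put $LA=(i_!A)_n$. By (A), this is the colimit in $\D$ of the $A_a$ over $K_n$.
Let $\G$ be the $\infty$-category of pairs $(A,w:LA\to W)$ with
$A\in\Alg_{\N_{n-1}}(\D)$ and $W\in\D$. The counit of $i_!\dashv i^*$ gives a
functor
$$U:\Alg_{\N_n}(\D)\to\G,\qquad B\mapsto(i^*B,\ Li^*B\to B_n).$$
We claim that $U$ is an equivalence.

Both sides have evaluation functors $G$ and $G'$ to $\D^n$, where
$G'(A,w)=(A_1,\dots,A_{n-1},W)$. By (B), $L$ preserves sifted colimits. Hence
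these exist in $\G$ and are computed componentwise, and $G$ and $G'$ preserve
them and are conservative. Write $F_r$ for the free $\N_r$-algebra functor on
$\D^r$, and $X'=(X_1,\dots,X_{n-1})$ for $X\in\D^n$. The left adjoint of $G'$
is
$$F'X=(F_{n-1}X',\ LF_{n-1}X'\to LF_{n-1}X'+X_n).$$
Applying (A) to the multicategory with only identity operations gives
$$(F_nX)_b=\sum_{|a|\le b}X_{a_1}\cdots X_{a_k}.$$
For $b<n$ no entry of $a$ is $n$, so $F_{n-1}X'\to i^*F_nX$ is invertible. For
$b=n$, the list $(n)$ contributes $X_n$. The other lists contribute
$F_n(X',0)_n$, which is $LF_{n-1}X'$ because $i_!F_{n-1}X'\simeq F_n(X',0)$.
Thus $F'X\to UF_nX$ is invertible, and the claim follows from (C).

Now let $A$ have values in $\C$, and let $W$ be the colimit of the $A_a$ over
$K_n$ formed in $\C$. Its cocone gives a map $w:LA\to W$ which induces
$\Map(W,C)\simeq\Map(LA,C)$ for all $C\in\C$. Let $A'$ correspond to $(A,w)$
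under $U$. It has values in $\C$, and if $B$ does too then
$$\Map(A',B)\simeq\Map(A,i^*B)\times_{\Map(LA,B_n)}\Map(W,B_n)
\simeq\Map(A,i^*B),$$
as required.

For Lemma~\ref{lemma:colimit}, let $p$ be the map from $\N$ to the terminal
multicategory, whose algebras are monoids. By (A), the monoid $p_!A$ in $\D$
has the stated universal property, and its underlying object is
$\colim_{a\in\Lambda}A_a$. The chain $(1)\to(2)\to\cdots$ is final in
$\Lambda$, since the comma category under a list $a$ is the contractible
ordered set of positive integers $n\ge|a|$. So the underlying object is
$\colim_nA_n$. This lies in $\C$ and is the colimit there, because $\C\to\D$
preserves colimits of chains.

\subsection{Other operads}

The same argument constructs, for example, free commutative monoids and free
$E_k$-algebras.

\begin{proposition}
Let $\Op$ be an essentially countable $\infty$-operad with one colour, whose
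spaces of nullary and unary operations are contractible. Let $\C$ be an
$\Op$-monoidal $\infty$-category with countable colimits, whose tensor
operations preserve colimits of chains in each variable. Then
$\Alg_\Op(\C)\to I/\C$ has a left adjoint.
\end{proposition}

To see this, replace $\N$ by the product of $\Op$ with the symmetric operad on
the positive integers having one operation $a\to b$ if $|a|\le b$ and none
otherwise. Replace $K_n$ by the corresponding indexing $\infty$-category in
(A), which is essentially countable. The results quoted from \cite{HA} hold
over any $\Op$, and we used just three properties of $\N$. First,
$\N_1$-algebras are pointed objects. Second, the identity is the only operation
of $\N_n$ with an input $n$. These two remain true by the assumption on nullary
and unary operations. Third, the chain of the $(n)$ is final. An object of the
new $\Lambda$ is a list $a$ of length $k$ with a point $\theta\in\Op(k)$. Its
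space of maps to $(n)$ is the fibre over $\theta$ of the map from operations
$a\to n$ to $\Op(k)$. This is contractible if $|a|\le n$ and empty otherwise,
so finality follows as before.

\subsection{Proof of Lemma~\ref{lemma:cointersection}}
\label{sect:cointersection}

Let $q$ and $q'$ be coequalizers of $h_1,h_2:A\to B$ and $h'_1,h'_2:A'\to B$,
and let $d$ be the diagonal of their pushout. Put
$$u_{ij}=(h_i~~h'_j~~1):A+A'+B\to B .$$
The pairs $(u_{11},u_{21})$, $(u_{21},u_{22})$ and $(u_{11},u_{22})$ are
reflexive. Their coequalizers are $q$, $q'$ and $d$, so $F$ preserves all
three. If a map $x$ out of $FB$ factors through both $Fq$ and $Fq'$, then
$x.Fu_{11}=x.Fu_{21}=x.Fu_{22}$, and so $x$ factors uniquely through $Fd$.
Since $Fq$ and $Fq'$ are epimorphisms, the image of the square is a pushout.

\section{Necessity of the hypothesis}

In this section and the last, all categories are ordinary, and $\Phi$ and
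$\Psi$ are classes of countable categories. A monoidal category has \emph{type
$(\Phi,\Psi)$} if it has countable colimits, every $-\ot C$ preserves colimits
with shape in $\Phi$, and every $C\ot-$ preserves colimits with shape in
$\Psi$. We say that $\Phi$ \emph{forces} $J$ if every functor between
categories with countable colimits which preserves $\Phi$-colimits also
preserves $J$-colimits. A category is \emph{bounded} if it has a finite set of
objects such that every object maps to one of them.

\begin{theorem}\label{thm:optimal}
{\rm(a)} Free monoids on pointed objects exist in every monoidal category of
type $(\Phi,\Psi)$ if and only if both $\Phi$ and $\Psi$ force $\omega$.

{\rm(b)} Free monoids on objects exist in every monoidal category of type
$(\Phi,\Phi)$ if and only if some member of $\Phi$ is unbounded.

Both statements remain true if the monoidal categories are also required to
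have finite limits.
\end{theorem}

We need two lemmas, whose proofs are given at the end of the section. Write
$\el E$ for the category of elements of a set-valued functor $E$.

\begin{lemma}\label{lemma:connected}
Every connected unbounded countable category forces $\omega$.
\end{lemma}

\begin{lemma}\label{lemma:components}
Let $J$ be countable, and let $F$ be a functor between categories with
countable colimits which preserves $J$-colimits.
\begin{itemize}
\item[\rm(i)] $F$ preserves $H$-colimits for every component $H$ of $J$.
\item[\rm(ii)] If $J$ has infinitely many components, then $F$ preserves
nonempty countable coproducts.
\item[\rm(iii)] If $F$ preserves nonempty countable coproducts, and $E$ is a
functor from $J$ to countable sets, then $F$ preserves $H$-colimits for every
component $H$ of $\el E$.
\end{itemize}
\end{lemma}

\subsection{Two monoidal categories}

Let $P$ be the totally ordered set consisting of the countable ordinals and,
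above all of them, elements $t_0>t_1>t_2>\cdots$. Let $p\ot q$ be the ordinal
sum $p+q$ if both are ordinals, and $\max(p,q)$ otherwise. This is a monoidal
structure with unit $0$. A nonempty countable subset of $P$ either has a
greatest element or consists of ordinals, so it has a join. Each $p\ot-$
preserves these joins, since ordinal addition is continuous on the right. The
solutions of $p\ot p\le p$ are $0$ and the $t_i$.

Our first example $P_\bot$ is obtained by adjoining a least element $\bot$
which is absorbing for $\ot$. It has finite limits and countable colimits, and
each $p\ot-$ preserves countable colimits. Each $-\ot p$ preserves finite
joins, and therefore all colimits of bounded shape. The monoids above $1$ are
the $t_i$, and there is no least one. So there is no free monoid on the object
$1$, nor on the pointed object $0\le1$.

Our second example is the category $\Fam P$ of countable families
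$(p_s)_{s\in S}$ in $P$. A morphism to $(q_t)_{t\in T}$ is a function
$f:S\to T$ with $p_s\le q_{f(s)}$, and the tensor product is
$(p_s\ot q_t)_{(s,t)\in S\times T}$. Finite limits are formed using limits of
sets and meets in $P$. Consider a diagram of countable shape $J$, and let $E$
be its functor of index sets. Its colimit is indexed by the components of
$\el E$, and the entry at a component is the join of the entries occurring in
that component. It follows that each $C\ot-$ preserves countable colimits. It
also follows that each $-\ot C$ preserves this colimit if all components of
$\el E$ are bounded, for then the joins are attained.

The pointed object $(0)\to(1)$ of $\Fam P$, formed of one-element families, has
no free monoid. Suppose that $(z_s)$ were one, and let $e$ be the index of its
unit. Then $z_e\ge1$. The multiplication sends $(e,e)$ to $e$, so
$z_e\ot z_e\le z_e$, and hence $z_e=t_i$ for some $i$. But then there is no
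morphism from $(z_s)$ to the monoid $(t_{i+1})$, although $(1)$ has a pointed
map to it.

\subsection{Proof of the theorem}

In (a), sufficiency is Theorem~\ref{thm:main}. For necessity we may assume, by
reversing the tensor product, that $\Phi$ does not force $\omega$. If all
members of $\Phi$ are bounded, then $P_\bot$ has type $(\Phi,\Psi)$ and is a
counterexample. Otherwise choose an unbounded member. Its components are
bounded, by Lemmas~\ref{lemma:connected} and~\ref{lemma:components}(i), so
there are infinitely many of them. By Lemma~\ref{lemma:components}(ii) and
(iii), $\Phi$ then forces every component of $\el E$, for every $J\in\Phi$ and
every functor $E$ from $J$ to countable sets. By Lemma~\ref{lemma:connected}
all these components are bounded. So $\Fam P$ has type $(\Phi,\Psi)$ and is a
counterexample.

In (b), necessity is shown by $P_\bot$. Conversely, let $J\in\Phi$ be
unbounded. If $J$ has an unbounded component, then $\Phi$ forces $\omega$ and
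Theorem~\ref{thm:main} applies. If not, $J$ has infinitely many components.
Then $\ot$ preserves nonempty countable coproducts in each variable, and
$\sum_nX^n$ is the free monoid on $X$.

For unpointed objects and two different classes, this argument leaves one case
undecided: that in which countable coproducts are preserved in one variable and
colimits of chains in the other.

\subsection{Proof of the lemmas}

Recall that a \emph{cosieve} is a full subcategory which contains the codomain
of every arrow whose domain it contains.

For Lemma~\ref{lemma:connected}, let $F$ preserve $J$-colimits, and list the
objects of $J$ as $j_0,j_1,\dots$. Let $J_n$ consist of the objects which map
to none of $j_0,\dots,j_{n-1}$. These form a decreasing sequence of cosieves
with $J_0=J$ and empty intersection. Each is nonempty, since $J$ is unbounded.
Their components are again cosieves in $J$.

Suppose first that every $J_n$ has finitely many components. By K\"onig's lemma
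there are components $U_n$ of $J_n$ with $U_0\supseteq U_1\supseteq\cdots$.
Then $\sigma(j)=\max\{n:j\in U_n\}$ defines a functor $\sigma:J\to\omega$. It
is final, because $n/\sigma=U_n$ is connected. So $F$ preserves colimits of
chains.

Suppose instead that some $J_n$ has infinitely many components $V_0,V_1,\dots$.
Let $W$ be the category with objects $s,v_0,v_1,\dots$ whose only nonidentity
arrows are one arrow $s\to v_i$ for each $i$. Define $\sigma:J\to W$ by sending
$V_i$ to $v_i$ and all other objects to $s$. This is final, because
$v_i/\sigma=V_i$ and $s/\sigma=J$ are connected. So $F$ preserves countable
wide pushouts, and also ordinary pushouts, as we see by taking all but two legs
to be identities. For any object $A$, the functor induced by $F$ from objects
under $A$ to objects under $FA$ therefore preserves countable coproducts and
pushouts, and hence all countable colimits. Taking $A$ to be the first term of
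a chain shows that $F$ preserves the colimit of that chain.

For Lemma~\ref{lemma:components}, part (i) is trivial if $J$ is connected. In
all other cases $F$ preserves $\kappa$-fold coproducts for some $\kappa\ge2$;
in (i) and (ii) this is seen from diagrams constant on each component. Applying
this to copies of the initial object $0$, we find that any two parallel maps
out of $F0$ are equal. Now let $D$ be a diagram on $J$ with value $0$ outside a
nonempty cosieve $H$. The vertex of any cocone on $FD|_H$ receives exactly one
map from $F0$, so the cocone extends uniquely to $FD$. Hence $F$ preserves the
colimit of $D|_H$.

For (i), extend a diagram on a component by $0$. For (ii), place the given
objects as constant diagrams on distinct components, and $0$ on the rest. For
(iii), write $H=\el E'$ for a subfunctor $E'$ of $E$. Given $D$ on $H$, put
$D'(j)=\sum_{x\in E'j}D(j,x)$. This has the same colimit as $D$, and is $0$
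outside the cosieve $J'$ on which $E'$ is nonempty. So $F$ preserves the
colimit of $D'|_{J'}$. Since $F$ preserves nonempty countable coproducts,
cocones on $FD'|_{J'}$ are the same as cocones on $FD$, and the result follows.

\section{Examples}\label{sect:examples}

Theorem~\ref{thm:main} applies to any monoidal $\infty$-category with countable
colimits whose tensor product preserves sifted colimits in each variable. This
is the analogue for $\infty$-categories of Lack's theorem. One instance is the
cartesian product on the models in spaces of a Lawvere theory.

Let $\E$ be a locally finitely presentable category or a compactly generated
$\infty$-category. Pullbacks in $\E$ commute with colimits of chains, so the
theorem applies to spans from an object $A$ to itself under composition. It
gives a formula for free category objects with $A$ as object of objects. Lack
treats this example when pullback also preserves reflexive coequalizers.

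That condition fails for $\E=\mathbf{Cat}$, where the monoids are double
categories. The ordered set $A=\{0<1<2\}$ is obtained by gluing $\{0<1\}$ to
$\{1<2\}$, and this gluing can be written as a reflexive coequalizer over $A$.
Pulling back along $\{0<2\}\to A$ gives a pair whose coequalizer is discrete,
and so is not $\{0<2\}$. If we regard categories over $A$ as spans with equal
legs, this shows that reflexive coequalizers are preserved in neither variable.
Thus the hypotheses of \cite{Lack} and of \cite[Section~23]{Kelly} fail, while
Theorem~\ref{thm:main} still applies.

\section{Algebraically free monoids}\label{sect:algfree}

An \emph{action} of a pointed object $(Y,y)$ is a map $\alpha:YA\to A$ with
$\alpha.yA=1$. A pointed map $k:Y\to Z$ into a monoid makes $Z$
\emph{algebraically free} on $(Y,y)$ if restriction along $k$ is an isomorphism
from the category of actions of the monoid $Z$ to that of actions of $(Y,y)$
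\cite{Kelly}. Lack conjectured that under the hypotheses of his theorem the
free monoid need not have this property \cite[Section~6]{Lack}.

Here is an example confirming the conjecture. Take sequences of sets, with the
substitution product written in reverse order:
$$(A\ot B)(n)=\sum_{k}\ \sum_{n_1+\cdots+n_k=n}
B(k)\times A(n_1)\times\cdots\times A(n_k).$$
This category is complete and cocomplete, $\ot$ preserves sifted colimits in
each variable, and the monoids are nonsymmetric operads. Let $X$ consist of one
nullary operation. The free operad on $X$ contains only that operation and the
identity, so $Z=Y=I+X$. An action of $(Y,y)$ on $A$ assigns a function
$u^*:A(k)\to A(n)$ to each $u:n\to k$ in $\Dm$, subject only to $1^*=1$. It is
an action of the monoid $Z$ just when $(u.v)^*=v^*.u^*$ always holds. Now take
$A(2)=\{a\}$, $A(1)=\{b\}$ and $A(0)=\{c,c'\}$, with all other sets empty. Let
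$0\to1$ send $b$ to $c$, and let $0\to2$ send $a$ to $c'$. This is an action of
$(Y,y)$ but not of $Z$. Passing to free vector spaces gives an example in the
abelian setting of \cite{Vallette}.

In fact the same failure occurs whenever Dubuc's hypothesis is not forced.

\begin{theorem}\label{thm:algfree}
Algebraically free monoids on pointed objects exist in every monoidal category
of type $(\Phi,\Phi)$ if and only if $\Phi$ forces $\Dm$.
\end{theorem}

Sufficiency goes back to \cite{Dubuc,Kelly}. Let $Z=\colim_{\Dm}Y^n$, with
multiplication induced by $Y^mY^n=Y^{m+n}$. The iterates $\alpha_n:Y^nA\to A$
of an action form a cocone, and so induce a map $ZA\to A$. This is an action of
$Z$, because $ZZA$ is the colimit of the $Y^mY^nA$. Conversely, an action of
$Z$ restricts on $Y^nA$ to the $n$th iterate of its restriction to $YA$.
Finally, a morphism commutes with $\alpha$ if and only if it commutes with all
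the $\alpha_n$.

For necessity we begin with an observation. Suppose that $Y\ot-$ preserves
$\Dm$-colimits, and put $RA=\colim_{\Dm}Y^nA$, with legs $r_n$. There is an
action $\rho:YRA\to RA$ defined by $\rho.Yr_n=r_{n+1}$. It is the free action
on $A$: given an action $\beta$ on $B$ and a map $f:A\to B$, the cocone
$\beta_n.Y^nf$ induces the unique morphism of actions extending $f$. If $Z$ is
algebraically free on $(Y,y)$, then $ZA$ is also the free action on $A$, so the
canonical cocone $Y^nA\to ZA$ is a colimit. Comparing this with the case $A=I$,
we see that every $-\ot A$ preserves the colimit of the $Y^n$. It is therefore
enough to find a monoidal category of type $(\Phi,\Phi)$ and a pointed object
for which $Y\ot-$ preserves $\Dm$-colimits but this conclusion fails.

Suppose that $\Phi$ does not force $\Dm$. Choose a functor $F:\A\to\B$ between
categories with countable colimits which preserves $\Phi$-colimits, but not the
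colimit of some $K:\Dm\to\A$. Let $\E$ be the category of presheaves of
countable sets on $\Dm$, with the convolution product
$$(ee')(n)=\sum_{a+b=n}e(a)\times e'(b).$$
This preserves countable colimits in each variable. The representables
$\underline n$ satisfy $\underline m\,\underline n\cong\underline{m+n}$, the
unit is $\underline0$, and their colimit is the terminal presheaf $1$. Extend
$K$ to a functor $\widehat K:\E\to\A$ preserving countable colimits. Then
$G_0=F\widehat K$ preserves $\Phi$-colimits, but
\begin{equation}\label{eq:failure}
\mathop{\colim}_{n\in\Dm}G_0(\underline n)\longrightarrow G_0(1)
\end{equation}
is not invertible.

Let $\M$ be the category of functors $\E\to\B$ preserving $\Phi$-colimits. It
has countable colimits, formed pointwise. There is a left action of $\E$ on
$\M$ given by $(e\cdot G)(d)=G(de)$. Since $e\mapsto e(0)$ is strong monoidal,
there is also a right action, in which $G\cdot e$ is the coproduct of $e(0)$
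copies of $G$. Both actions preserve countable colimits in $G$, and they
commute. So we may form the square-zero extension $\C=\E\times\M$, with unit
$(\underline0,0)$ and tensor product
$$(e,G)\ot(e',G')=(ee',\ e\cdot G'+G\cdot e').$$
Either bracketing of a triple product has second component
$ee'\cdot G''+e\cdot G'\cdot e''+G\cdot e'e''$, and the coherence axioms follow
summand by summand from those for the actions.

This tensor product preserves all countable colimits in the second variable. It
preserves $\Phi$-colimits in the first, because $G'$ does. Take
$Y=(\underline1,0)$, pointed by $\underline0\to\underline1$, and $A=(0,G_0)$.
Then $Y^n=(\underline n,0)$, with colimit $(1,0)$. The comparison map
$\colim(Y^nA)\to(\colim Y^n)A$ has second component
$\colim(\underline n\cdot G_0)\to1\cdot G_0$, and its value at $\underline0$ is
(\ref{eq:failure}). It is not invertible, so $(Y,y)$ has no algebraically free
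monoid. This proves the theorem. If $\Phi$ forces $\omega$, the free monoid on
$(Y,y)$ nevertheless exists, by Theorem~\ref{thm:main}.

\end{document}
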